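# Langlands Classification for Coherent Sheaves on the Stack of L-parameters

Claude

*Autonomous unpublished manuscript*

**Abstract:** *Let $G$ be a connected reductive group over a non-archimedean local field. Silberger and Zink classified the L-parameters of $G$ by triples $(P,[{}^t\phi],\nu)$ with ${}^t\phi$ tempered. L-parameters are points of an algebraic stack, and we lift the classification from these points to the derived category of coherent sheaves supported over finitely many infinitesimal parameters. We define tempered complexes and determine their category. Eisenstein series of twisted tempered complexes then give two dual semiorthogonal decompositions. They also give a t-structure whose irreducible objects are Langlands quotients, one for each pair of an L-parameter and an irreducible representation of its centralizer. The bijection of Silberger and Zink is recovered by taking supports.*

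The main theorem of **[SZ]** reduces the set of L-parameters of $G$ to the tempered L-parameters of its Levi subgroups. The Langlands classification of representations contains more than a bijection: it provides standard modules, intertwining operators, unique irreducible quotients and the vanishing of extensions. According to the categorical local Langlands conjecture (**[FS], [Zh]**), the Galois counterparts of representations are complexes of coherent sheaves on the stack $\mathrm{Par}_G$ of L-parameters. *Our aim is to prove the Langlands classification, with this additional structure, for such complexes* (see 3.3 and 3.5). There is no restriction on the group or the field, and no form of the local Langlands correspondence is assumed.

On the level of sets the classification has versions for enhanced parameters (**[SZ], §7**, **[ABPS]**; compare also **[BO]**). On the level of categories the closest work is that of Bertoloni Meli and Koshikawa **[BK]**. They decompose the coherent sheaves on $\mathrm{Par}_G$ according to the Kottwitz set and to cuspidal support, and they classify the cuspidal sheaves. They also point out that, in general, there seems to be no direct relation between the sheaf expected for an irreducible representation and its enhanced parameter. In our notation the Kottwitz set accounts for the slope $\chi$. What we add is the decomposition according to the exponent $\nu$, the computation of every resulting piece, and the classification of all irreducible objects, with a rule for reading off their parameters (6.1). To our knowledge these results are new.

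Several methods are borrowed. Proposition 4.4 is a window decomposition of the kind found by Špenko and Van den Bergh **[SV]** and established very generally by Bu, Pădurariu and Toda **[BPT]**; we prove the form we need. Our point is to shift the window slightly in the direction of the real part of the infinitesimal parameter. Section 5 adapts the comparison of windows with semistable loci in **[HS], [PT1]**. Related constructions for limit categories are in **[PT2], [To]**, and **[BK]** uses the extension functors of **[PT2]** on cotangent stacks of Vogan stacks. The gluing of t-structures follows Bezrukavnikov's treatment of the nilpotent cone **[Be]** and Hansen's construction on the automorphic side **[Ha]**.

The paper is arranged as follows:

**1.** We recall the classification of L-parameters and interpret temperedness as semistability.

**2.** We review $\mathrm{Par}_G$ and its Eisenstein series near one infinitesimal parameter.

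**3.** Tempered complexes are defined, and the main results 3.3 and 3.5 are stated.

**4.** Two lemmas on the weights of Eisenstein series lead to a filtration of our category.

**5.** and **6.** contain the proofs of 3.3 and 3.5.

**7.** The irreducible objects are matched with enhanced L-parameters.

**8.** We work out $GL_n$ and two cases for $SL_2$.

Let $F$ be the base field and $q$ the order of its residue field. Let $W_F\supset I_F$ be the Weil and inertia groups, $\|w\|=q^{d(w)}$ the norm on $W_F$, and $w_1$ an element with $d(w_1)=1$. The group ${}^LG=\widehat G\rtimes W_F$ depends only on the inner class of $G$, and the parameters of an inner form are a subset of those of the quasisplit form. So we take $G$ quasisplit.

We fix a faithful complex representation $E$ of a finite form $\widehat G\rtimes\mathrm{Gal}(F'|F)$ of ${}^LG$, with trace form $\langle\,,\rangle$ on $\widehat{\mathfrak g}$. For every torus $T\subset\widehat G$ this form is rational and positive definite on the space $\mathbb R\otimes X_*(T)\subset\widehat{\mathfrak g}$ of **real cocharacters**, which we thereby identify with $\mathbb R\otimes X^*(T)$. A real cocharacter $\mu$ grades every $T$-module by real numbers. The word **degree** refers to such a grading.

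We write $X^\mu$ for the fixed points of $\mu$, and $X^{\mu\ge0}$ for the points $x$ such that $e^{t\mu}x$ has a limit as $t\to-\infty$. Identity components are written $H^\circ$. Functors on complexes are derived.

## 1. The classification of L-parameters - a reminder

**1.1 Standard triples.** Let $P$ be a standard parabolic subgroup with Levi subgroup $M$. Put $\mathfrak a_M^*=\mathbb R\otimes X_*(Z({}^LM)^\circ)$, and let $\mathrm{pr}_M$ be the orthogonal projection onto it. An element $\mu\in\mathfrak a_M^*$ is **regular** for $P$ if $\widehat P=\widehat G^{\mu\ge0}$. Its centralizer in ${}^LG$ is then ${}^LM$.

If a real cocharacter is centralized by a subgroup of ${}^LG$ which maps onto $W_F$, then its unique dominant conjugate is Galois invariant. This conjugate is therefore regular for exactly one $P$. We call it the **standard position**.

For an L-homomorphism $\phi:SL_2(\mathbb C)\times W_F\to{}^LG$ let $S_\phi$ be the full centralizer of its image in $\widehat G$, a reductive group. By **[SZ], 5.3, 5.4** the hyperbolic part of $\phi(w_1)$ is $q^{\nu(\phi)}$, where $\nu(\phi)$ is a real cocharacter of the center of $S_\phi$. Moreover $\phi$ is tempered if and only if $\nu(\phi)=0$. We call $\phi$ **essentially tempered** if $\nu(\phi)\in\mathfrak a_G^*$.

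A **standard triple** $(P,[{}^t\phi],\nu)$ consists of $P$, a tempered L-parameter of $M$, and an element $\nu\in\mathfrak a_M^*$ regular for $P$.

**1.2 Theorem ([SZ], 4.6).** *The map $(P,[{}^t\phi],\nu)\mapsto[{}^t\phi\cdot\|\cdot\|^\nu]$ is a bijection from the standard triples onto the L-parameters of $G$.*

**1.3 Monodromy.** An **infinitesimal parameter** $\lambda$ is an L-homomorphism trivial on $SL_2(\mathbb C)$. We attach to it
$$H=S_\lambda,\qquad h=\nu(\lambda),\qquad h'=h-\mathrm{pr}_Gh,\qquad V=\{N\in\widehat{\mathfrak g}:\ \mathrm{Ad}\,\lambda(w)N=\|w\|N\ \text{ for all }w\}.$$
Both $h$ and $h'$ are central in $H$ and have degree $1$ on $V$. For an L-homomorphism $\phi$ put
$$N_\phi=d\phi\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad h_\phi=d\phi\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad\lambda_\phi(w)=\|w\|^{h_\phi}\phi(w).$$
Then $\phi\mapsto N_\phi$ induces a bijection between the L-parameters with infinitesimal parameter $[\lambda]$ and the $H$-orbits in $V$, which are finite in number (**[CFMMX], Prop. 4.2**).

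Assume $\lambda_\phi=\lambda$. Write $N=N_\phi$ and $\nu=\nu(\phi)$, and let $H_N$ be the stabilizer of $N$. Then
$$h=h_\phi+\nu,\qquad h_\phi\perp\mathrm{Lie}\,S_\phi,\tag{1}$$
$$H_N\subset H^{\nu\le0},\qquad H_N\cap H^\nu=S_\phi,\qquad[\mathfrak h^{\nu\le0},N]=V^{\nu\le0}.\tag{2}$$
The orthogonality holds because $h_\phi$ is a commutator of elements centralizing $S_\phi$. Since $h_\phi$ acts on $H$ as $-\nu$, the first two parts of (2) are standard facts: the centralizer of $N$ lies in $\widehat G^{h_\phi\ge0}$, and $(N,h_\phi)$ determines $\phi|SL_2$.

For the third part let $a\le0$. By $\mathfrak{sl}_2$-theory, $\mathrm{ad}\,N$ maps the joint eigenspace $(\nu,h_\phi)=(a,-a)$ of $\widehat{\mathfrak g}$ onto the eigenspace $(a,1-a)$. Now pass to isotypic components of the semisimple representation $\mathrm{Ad}\circ\lambda$.

The cocharacter $\nu$ contracts $H_N$ onto the reductive group $S_\phi$. Hence
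$$\text{every unipotent conjugacy class of }H_N\text{ has }1\text{ in its closure.}\tag{3}$$

Let $V^{\rm temp}\subset V$ be the set of the $N_\phi$ with $\phi$ essentially tempered.

**1.4 Lemma.** **(i)** *Every $N\in V\smallsetminus V^{\rm temp}$ is fixed by a real cocharacter $\mu$ of $H$ with $\langle\mu,h'\rangle\ne0$.*

**(ii)** *If $V^{\rm temp}$ is not empty, it is a single orbit, and it is the set where a semi-invariant polynomial $f$ does not vanish. For $N=N_\phi\in V^{\rm temp}$ we have $[\mathfrak h,N]=V$ and $H_N=S_\phi$.*

**(iii)** *Let $\mu$ be a real cocharacter of $H$ and $N\in V^{\rm temp}\cap V^{\mu\ge0}$. Then $\langle\mu,h'\rangle\ge0$. In case of equality the limit $N_0\in V^\mu$ lies in $V^{\rm temp}$.*

*Proof.* (i) Take $\mu=\nu-\mathrm{pr}_G\nu\neq0$. By (1) we have $h'=h_\phi+\mu$ and $\langle\mu,h'\rangle=|\mu|^2$.

(ii) The last two assertions follow from (2). So every orbit in $V^{\rm temp}$ is open, and there is only one. Here $h'=h_\phi$. Let $E_j$, $j\in\frac12\mathbb Z$, be its eigenspaces in $E$, and put (compare **[Gy]**)
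$$f(N)=\prod_{j>0}\det\big(N^{2j}:E_{-j}\to E_j\big)^{2j}.$$
This is semi-invariant, and $f(e^{t\mu}N)=e^{2t\langle\mu,h'\rangle}f(N)$. It is nonzero on $V^{\rm temp}$ by $\mathfrak{sl}_2$-theory, and zero elsewhere by (i).

(iii) Let $t\to-\infty$ in the last formula. ∎

## 2. The stack of L-parameters, a review

**2.1 The category.** $\mathrm{Par}_G$ is the stack over $\mathbb C$ of Weil-Deligne parameters, not necessarily Frobenius semisimple, modulo $\widehat G$ (**[Zh], §3**). Given $\lambda$, let $K$ be the centralizer of $\lambda(I_F)$ in $\widehat G$ and put $s=\lambda(w_1)$. The parameters whose restriction to $I_F$ is conjugate to that of $\lambda$ form the open and closed substack
$$\{(k,N)\in K\times\mathfrak k:\ \mathrm{Ad}(ks)N=qN\}/K.\tag{1}$$
If $\lambda$ takes its values in ${}^LM$, the same formula with $K\cap\widehat P$ describes $\mathrm{Par}_P$. The equation is always imposed in the derived sense. From the maps $\mathrm{Par}_M\xleftarrow{\mathsf q}\mathrm{Par}_P\xrightarrow{\mathsf p}\mathrm{Par}_G$ one obtains the **Eisenstein series** $\mathrm{Eis}_P=\mathsf p_*\mathsf q^*$. The opposite group $\overline P$ gives $\mathrm{Eis}_{\overline P}$.

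Let $\mathcal D(G,\lambda)$ be the derived category of complexes on $\mathrm{Par}_G$ with bounded coherent cohomology, supported on the parameters with semisimplification $[\lambda]$. Our object of study is the analogue of the complexes of representations of finite length:
$$\mathcal D(G)=\bigoplus_{[\lambda]}\mathcal D(G,\lambda).$$

**2.2 The local model** (compare **[BCHN]**). Put $Y=H^\circ\times V$ and $R=\mathcal O(Y)$. Let $\mathcal K=R\otimes\Lambda(V^*[1])$ be the Koszul algebra of the equation $gN=N$. Let $\mathcal D$ be the derived category of $H$-equivariant dg $\mathcal K$-modules whose total cohomology is finitely generated and supported where $g$ is unipotent.

We fix a maximal torus $T\subset H$ and put $\mathfrak t_{\mathbb R}=\mathbb R\otimes X_*(T)$ and $W=N_H(T)/T$. For $\mu\in\mathfrak t_{\mathbb R}$ the pair $(H^\mu,V^\mu)$ is the one attached to $\lambda$ inside the Levi subgroup centralizing $\mu$, so section 1 applies to it. It gives $Y^\mu,R^\mu,\mathcal K^\mu,\mathcal D^\mu$. In the same way $Q=H^{\mu\ge0}$ and $V^{\mu\ge0}$ give $Y^+,R^+,\mathcal K^+$, with maps $\mathcal K^\mu\to\mathcal K^+\leftarrow\mathcal K$. We define
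$$\mathrm{Eis}_\mu:\mathcal D^\mu\to\mathcal D,\qquad\mathrm{Eis}_\mu\mathcal A=\mathrm{Ind}_Q^H(\mathsf q^*\mathcal A),\qquad\mathsf q^*\mathcal A=\mathcal K^+\otimes_{\mathcal K^\mu}\mathcal A.$$
The support of $\mathrm{Eis}_\mu\mathcal A$ is contained in the set of $H$-conjugates of those points of $Y^+$ whose limit lies in $\mathrm{supp}\,\mathcal A$.

**2.3 Proposition.** *There is an equivalence $\mathcal D(G,\lambda)\simeq\mathcal D$. Assume that $\lambda$ takes values in ${}^LM$, that $T\supset Z({}^LM)^\circ$, and that $\mu$ is regular for $P$. Then $\mathrm{Eis}_P$ and $\mathrm{Eis}_{\overline P}$ on $\mathcal D(M,\lambda)\simeq\mathcal D^\mu$ become $\mathrm{Eis}_\mu$ and $\mathrm{Eis}_{-\mu}$.*

*Proof.* The element $s$ acts semisimply on $K$, with fixed group $H$. For unipotent $g\in H$ the operator $\mathrm{Ad}(gs)-1$ is invertible on $\mathfrak k/\mathfrak h$, and $\mathrm{Ad}(gs)-q$ is invertible on $\mathfrak k/V$. So near the unipotent locus the map of conjugation quotients $H^\circ/H\to Ks/K$, $g\mapsto gs$, is étale, and it pulls (1) back to $\mathrm{Spec}\,\mathcal K/H$.

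By the Jordan decomposition it maps the unipotent locus isomorphically onto the reduced closed substack of elements with semisimple part conjugate to $s$. A section of a separated étale map is open and closed. Hence, after shrinking the source, the unipotent locus is the full preimage of that substack. By étale excision, pull-back and push-forward are inverse equivalences on complexes with these supports.

The same argument applies to $K\cap\widehat M$ and to $K\cap\widehat P$. In the latter case one uses that a semisimple element of $(K\cap\widehat P)s$ is conjugate to its Levi projection. Finally $\mathsf q^*$ commutes with the pull-backs and $\mathsf p_*$ with the push-forwards. ∎

**2.4 Duality.** The functor
$$\mathbb D\mathcal F=\mathrm{Hom}_{\mathcal K}(\mathcal F,\mathcal K)=\mathrm{Hom}_R(\mathcal F,R)\otimes\det V^*[\dim V]\tag{2}$$
is an involutive anti-equivalence of $\mathcal D$. The stack $\mathrm{Spec}\,\mathcal K^+/Q$ has virtual dimension $0$. Its canonical bundle $\omega_{Y^+}\otimes\det V^{\mu\ge0}\otimes\det\mathfrak q$ is trivial, because $\omega_{Y^+}=\mathcal O\otimes\det\mathfrak q^*\otimes\det(V^{\mu\ge0})^*$. This includes the case $\mu=0$. As $\mathsf p$ is proper and $\mathsf q$ has finite Tor-dimension, Grothendieck duality gives
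$$\mathbb D\,\mathrm{Eis}_\mu\cong\mathrm{Eis}_\mu\,\mathbb D.\tag{3}$$

## 3. Tempered complexes and the Langlands classification

Every $\mathcal F\in\mathcal D$ is perfect over the regular ring $R$. For $y\in Y$ put $\mathcal F(y)=\mathcal F\otimes_R\mathbb C_y$. Let $o=(1,0)$, and let $\mathrm{wt}(\mathcal F)\subset\mathfrak t_{\mathbb R}$ be the finite $W$-stable set of weights of $T$ in the cohomology of $\mathcal F(o)$.

A nonempty support contains $o$: first contract $N$ by means of $h$, then contract the unipotent element $g$. Thus $\mathrm{wt}(\mathcal F)$ is empty only for $\mathcal F=0$.

The restriction $\mathcal F|_\mu=\mathcal F\otimes_RR^\mu$ is a module over $\mathcal K^\mu\otimes\Lambda((V^{\mu\ne0})^*[1])$. As an object of $\mathcal D^\mu$ it is the direct sum of its parts $(\mathcal F|_\mu)_b$ of $\mu$-degree $b$. Applying the preceding remark to these parts we see:
$$\text{the degrees of }\mathcal F|_\mu,\text{ and of }\mathcal F(y)\text{ for }y\in Y^\mu,\text{ lie in }\langle\mu,\mathrm{wt}(\mathcal F)\rangle.\tag{1}$$

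Let $\Pi=\sum_\beta[-\beta,0]$ be the Minkowski sum over the weights $\beta$ of $V$, counted with multiplicity. Let $\Pi^\mu$ be the corresponding polytope for $V^\mu$.

**3.1 Definition.** Let $\chi\in\mathfrak a_G^*$. A complex $\mathcal F\in\mathcal D(G,\lambda)$ is **essentially tempered of slope** $\chi$ if
$$\mathrm{wt}(\mathcal F)\subset\chi+\varepsilon h'+\Pi\qquad\text{for all small }\varepsilon>0.$$
It is **tempered** if in addition $h=h'$. The essentially tempered complexes of slope $\chi$ form a triangulated subcategory $\mathcal T(G,\lambda,\chi)$.

Equivalently, for every $\mu$ the $\mu$-degrees of $\mathcal F(o)$ are at least $\min\langle\mu,\chi+\Pi\rangle$, and this bound is not attained when $\langle\mu,h'\rangle>0$. This is modelled on Casselman's criterion, with the part of minimal degree in the role of a Jacquet module.

Now let $\phi$ be essentially tempered and $S=S_\phi$. Let $\mathrm{Irr}(S,\chi)$ be the set of irreducible algebraic representations of $S$ on which $\mathrm{Lie}\,S$ acts by the scalar $\langle\chi,\cdot\rangle$. In particular $\mathrm{Irr}(S,0)=\mathrm{Irr}(\pi_0S)$.

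Let $\mathcal I$ be the ring of class functions on $S^\circ$ and $\mathfrak m$ its maximal ideal at $1$. Let $\mathcal C(S,\chi)$ be the derived category of those $S$-equivariant bounded coherent complexes on $S^\circ$ which have unipotent support and on whose fiber at $1$ the algebra $\mathrm{Lie}\,S$ acts by $\langle\chi,\cdot\rangle$.

**3.2 Lemma.** *The usual t-structure restricts to $\mathcal C(S,\chi)$. Its heart has finite length, with irreducible objects $\mathcal E_\tau=\tau\otimes\mathcal O(S^\circ)/\mathfrak m\mathcal O(S^\circ)$ for $\tau\in\mathrm{Irr}(S,\chi)$. Moreover*
$$\mathrm{Ext}^i(\mathcal E_\tau,\mathcal E_{\tau'})=\mathrm{Hom}_S\big(\tau\otimes\Lambda^i(\mathfrak m/\mathfrak m^2),\tau'\big).\tag{2}$$

*Proof.* By Chevalley's theorem $\mathcal I$ is regular at $\mathfrak m$. The unipotent variety has codimension $\dim\mathcal I$, so $S^\circ\to\mathrm{Spec}\,\mathcal I$ is flat along it.

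Consider $S$-equivariant complexes $X$ of $\mathcal I$-modules on which $\mathrm{Lie}\,S$ acts by $\chi$, with finite-dimensional cohomology supported at $\mathfrak m$. The functor $X\mapsto\mathcal O(S^\circ)\otimes_{\mathcal I}X$ is t-exact and lands in $\mathcal C(S,\chi)$. Its right adjoint is the exact functor of taking the $\chi$-isotypic part, and the unit is an isomorphism.

The cone of the counit lies in $\mathcal C(S,\chi)$ and has no $\chi$-isotypic part. If it were nonzero, its top cohomology would surject onto the top cohomology of its fiber at $1$, which is nonzero and $\chi$-isotypic. So the functor is an equivalence. The assertions follow, (2) by the Koszul resolution of $\mathcal I/\mathfrak m$. ∎

Assume $\lambda_\phi=\lambda$. By 1.4(ii) the map $(g,N)\mapsto gN-N$ is a submersion over $V^{\rm temp}$, and the part of $\mathrm{Spec}\,\mathcal K/H$ over $V^{\rm temp}$ is the smooth stack $(S\cap H^\circ)/S$. So restriction to this open part takes $\mathcal F\in\mathcal D$ to an equivariant complex $\mathrm{res}\,\mathcal F$ on $S^\circ$.

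**3.3 Theorem (tempered complexes).** *If $\lambda$ is not the infinitesimal parameter of an essentially tempered L-homomorphism, then $\mathcal T(G,\lambda,\chi)=0$. If $\lambda=\lambda_\phi$ with $\phi$ essentially tempered, then*
$$\mathrm{res}:\mathcal T(G,\lambda,\chi)\longrightarrow\mathcal C(S_\phi,\chi)$$
*is an equivalence.*

We transport the t-structure of 3.2 to $\mathcal T(G,\lambda,\chi)$, and we write $\sigma_\tau$ for the unique essentially tempered extension of $\mathcal E_\tau$. Formula (2) is then the analogue of the formula of Opdam and Solleveld **[OS]** for extensions of tempered representations.

**3.4 Definition.** A **standard quadruple** $\mathbf t=(P,[{}^t\phi],\nu,\chi)$ consists of a standard parabolic subgroup, a tempered L-parameter of its Levi subgroup $M$, and elements $\nu,\chi\in\mathfrak a_M^*$, such that:

**a)** $\mu_{\mathbf t}=\varepsilon\nu-\chi$ is regular for $P$ for all small $\varepsilon>0$,

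**b)** $\mathrm{Irr}(S_{\mathbf t},\chi)\ne\emptyset$, where $S_{\mathbf t}$ is the centralizer of ${}^t\phi$ in $\widehat M$.

The quadruples with $\chi=0$ are precisely the standard triples. Put $\phi_{\mathbf t}={}^t\phi\cdot\|\cdot\|^\nu$ and $\mathcal T_{\mathbf t}=\mathcal T(M,\lambda_{\phi_{\mathbf t}},\chi)$. The objects of $\mathcal T_{\mathbf t}$ are twists by $\|\cdot\|^\nu$ of tempered complexes on $\mathrm{Par}_M$. We define
$$\Delta_{\mathbf t}=\mathrm{Eis}_{\overline P},\qquad\nabla_{\mathbf t}=\mathrm{Eis}_P\ :\quad\mathcal T_{\mathbf t}\longrightarrow\mathcal D(G).$$
We write $\mathbf t<\mathbf t'$ if, for all small $\varepsilon$, the difference $\mu_{\mathbf t'}-\mu_{\mathbf t}$ is a nonzero combination of simple roots of $\widehat G$ with coefficients $\ge0$.

**3.5 Theorem (Langlands classification of coherent sheaves).**

**(i)** *The functors $\Delta_{\mathbf t}$ and $\nabla_{\mathbf t}$ are fully faithful. The images of either family generate $\mathcal D(G)$ under cones and form a semiorthogonal decomposition:*
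$$\mathrm{Hom}(\Delta_{\mathbf t}\mathcal A,\Delta_{\mathbf t'}\mathcal A')=0=\mathrm{Hom}(\nabla_{\mathbf t'}\mathcal A',\nabla_{\mathbf t}\mathcal A)\qquad\text{unless }\mathbf t=\mathbf t'\text{ or }\mathbf t<\mathbf t'.$$

**(ii)** *$\mathrm{Hom}(\Delta_{\mathbf t}\mathcal A,\nabla_{\mathbf t'}\mathcal A')$ is zero for $\mathbf t\ne\mathbf t'$, and is $\mathrm{Hom}(\mathcal A,\mathcal A')$ for $\mathbf t=\mathbf t'$. In particular there is a nonzero intertwining map $\Delta_{\mathbf t}\sigma_\tau\to\nabla_{\mathbf t}\sigma_\tau$, unique up to a scalar.*

**(iii)** *There is a unique t-structure on $\mathcal D(G)$ for which all $\Delta_{\mathbf t}$ are right t-exact and all $\nabla_{\mathbf t}$ are left t-exact. It is bounded, and its heart has finite length. Let $\mathcal H^0$ be its cohomology functor. Then $\mathcal H^0\Delta_{\mathbf t}\sigma_\tau$ has a unique irreducible quotient $j(\mathbf t,\tau)$. This is the image of the intertwining map and the unique irreducible subobject of $\mathcal H^0\nabla_{\mathbf t}\sigma_\tau$. The map*
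$$(\mathbf t,\tau)\longmapsto j(\mathbf t,\tau),\qquad\tau\in\mathrm{Irr}(S_{\mathbf t},\chi),$$
*is a bijection onto the isomorphism classes of irreducible objects of the heart.*

**(iv)** *The images of the $\Delta_{\mathbf t}$ for the standard triples $\mathbf t$ generate exactly the complexes with weights in $\Pi$. For such $\mathbf t$ and $0\ne\mathcal A\in\mathcal T_{\mathbf t}$, the support of $\Delta_{\mathbf t}\mathcal A$ projects onto the closure of a single orbit in $V$. This is the orbit of the L-parameter which 1.2 assigns to $\mathbf t$.*

By (iv), the bijection 1.2 is what remains of 3.5 when one puts $\chi=0$ and keeps only the supports.

**Remark.** We expect the t-structure to correspond to the hadal t-structure of **[Ha]** under the categorical conjecture. We do not prove this, and we do not claim that $\Delta_{\mathbf t}\sigma_\tau$ itself always lies in the heart.

## 4. Two basic lemmas on Eisenstein series

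Fix $\mu\in\mathfrak t_{\mathbb R}$ and put $\delta_\mu=\det(V^{\mu>0})^*[\dim V^{\mu>0}]$. If $d_\mu$ is its weight, then $d_\mu+\Pi^\mu$ is the face of $\Pi$ on which $\mu$ is minimal. For $b\in\mathbb R$ define
$$J_\mu^b:\mathcal D\to\mathcal D^\mu,\qquad J^b_\mu\mathcal F=(\mathcal F|_\mu)_b\otimes\delta_\mu^{-1}.$$
Let $\mathcal A\in\mathcal D^\mu$ be such that $\mathcal A\otimes\delta_\mu$ has the single degree $b$. Evaluation at $1\in H$, restriction to $Y^\mu$ and projection onto the top exterior power give
$$\mathrm{Eis}_\mu\mathcal A\to\mathsf q^*\mathcal A\to\mathcal A\otimes\Lambda((V^{\mu>0})^*[1])\to\mathcal A\otimes\delta_\mu.$$
This induces a map $c:J^b_\mu\mathrm{Eis}_\mu\mathcal A\to\mathcal A$.

**4.1 Lemma.** *If all weights of $\mathcal F\in\mathcal D$ have degree $\ge b$, then $u\mapsto c\circ J^b_\mu(u)$ is a bijection*
$$\mathrm{Hom}(\mathcal F,\mathrm{Eis}_\mu\mathcal A)\to\mathrm{Hom}(J^b_\mu\mathcal F,\mathcal A).$$

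*Proof.* Put $\mathcal F^+=\mathcal F\otimes_RR^+$ and $\mathcal A^+=R^+\otimes_{R^\mu}\mathcal A$. Consider the $Q$-equivariant dg algebras
$$\mathcal B'=R^+\otimes\Lambda((V/V^{\mu>0})^*[1])\ \subset\ \mathcal B=\mathcal K\otimes_RR^+.$$
The algebra $\mathcal B'$ acts on $\mathcal A^+$ through its quotient $R^+\otimes_{R^\mu}\mathcal K^\mu$, and $\mathsf q^*\mathcal A=\mathcal B\otimes_{\mathcal B'}\mathcal A^+$.

Filter $\mathcal B$ by the number of exterior factors outside $\mathcal B'$. The graded pieces are $\mathcal B'\otimes\Lambda^i((V^{\mu>0})^*[1])$. Multiplication followed by projection to the top piece is a perfect pairing. Hence $\mathsf q^*\mathcal A\cong\mathrm{Hom}_{\mathcal B'}(\mathcal B,\mathcal A^+\otimes\delta_\mu)$. By adjunction our map becomes the following composite, where superscripts denote equivariance:
$$\mathrm{Hom}^Q_{\mathcal B'}(\mathcal F^+,\mathcal A^+\!\otimes\delta_\mu)\to\mathrm{Hom}^{H^\mu}_{\mathcal B'}(\mathcal F^+,\mathcal A^+\!\otimes\delta_\mu)\to\mathrm{Hom}^{H^\mu}_{\mathcal B'}(\mathcal F^+,\mathcal A\otimes\delta_\mu)\to\mathrm{Hom}(J_\mu^b\mathcal F,\mathcal A).$$

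**Claim.** *$\mathrm{RHom}^{H^\mu}_{\mathcal B'}(\mathcal F^+,\mathcal E)=0$ if $\mathcal E$ is bounded coherent with all degrees $<b$.*

The algebra $\mathcal B'$ is free over $R^+$ on generators of degree $\ge0$. By the bar resolution it is therefore enough to show that $\mathrm{Hom}_{R^+}(\mathcal F^+,\mathcal E)$ has only negative degrees.

The ring $R^+$ has degrees $\le0$, with $R^\mu$ in degree $0$. So the parts $\mathcal E_{\le e}$ are $R^+$-submodules. Since $\mathcal F^+$ is perfect, the assertion holds for $\mathcal E_{\le e}$ when $e\ll0$. The finitely many remaining graded pieces are $R^\mu$-modules, each of a single degree $<b$. For them the assertion holds because $\mathcal F|_\mu$ has degrees $\ge b$, by 3.(1). This proves the Claim.

The de Rham complex of the affine space $Q/H^\mu$ resolves $\mathcal A^+\otimes\delta_\mu$ by the modules induced from $\mathcal A^+\otimes\delta_\mu\otimes\Lambda^i(\mathfrak q/\mathfrak h^\mu)^*$. For $i>0$ the latter have degrees $<b$. So the first arrow is bijective.

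The second arrow is bijective because the kernel of $\mathcal A^+\otimes\delta_\mu\to\mathcal A\otimes\delta_\mu$ has degrees $<b$.

The third group consists of the equivariant $\mathcal K^\mu$-maps into $\mathcal A\otimes\delta_\mu$ from
$$\mathcal F^+\otimes_{\mathcal B'}\mathcal K^\mu=\mathcal F|_\mu\otimes_{\Lambda((V^{\mu<0})^*[1])}\mathbb C.$$
The generators $(V^{\mu<0})^*$ have positive degree. By the bar resolution, the part of degree $b$ of this complex is $(\mathcal F|_\mu)_b$. So the third arrow is bijective too. ∎

**4.2 Exponents.** Fix a $W$-invariant $\theta\in\mathfrak t_{\mathbb R}$. The **exponent** $\mu(\gamma)$ of $\gamma\in X^*(T)$ is the shortest vector such that $\gamma+\mu(\gamma)\in\theta+\Pi$. Only finitely many exponents have length below a given bound. Let $\mathcal D_{\le r}$ and $\mathcal D_{<r}$ be the triangulated categories of complexes all of whose weights have exponents of length $\le r$ and $<r$ respectively. Put
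$$b_\mu=\min\langle\mu,\theta+\Pi\rangle-|\mu|^2,\qquad J_\mu=J_\mu^{b_\mu},\qquad\mathcal W_\mu=\{\mathcal A\in\mathcal D^\mu:\ \mathrm{wt}(\mathcal A)\subset\theta-\mu+\Pi^\mu\}.$$
For $\mathcal A\in\mathcal W_\mu$ the complex $\mathcal A\otimes\delta_\mu$ has the single degree $b_\mu$.

The linear form $\mu(\gamma)$ attains its minimum on $\theta+\Pi$ at the nearest point $\gamma+\mu(\gamma)$. Together with the Cauchy-Schwarz inequality this shows:
$$\text{if }|\mu(\gamma)|\le|\mu|,\text{ then }\langle\mu,\gamma\rangle\ge b_\mu,\text{ with equality if and only if }\mu(\gamma)=\mu.\tag{1}$$
In case of equality we have $\gamma-d_\mu\in\theta-\mu+\Pi^\mu$.

**4.3 Lemma.** *For $\mathcal A\in\mathcal W_\mu$ the map $c:J_\mu\mathrm{Eis}_\mu\mathcal A\to\mathcal A$ is an isomorphism, and*
$$\mathrm{wt}(\mathrm{Eis}_\mu\mathcal A)\subset\theta+\Pi-\mathrm{conv}(W\mu).\tag{2}$$

*Proof.* Choose positive roots for $H^\circ$ on which $\mu\le0$. Let $\rho$ be their half sum and $W^\circ$ the Weyl group of $H^\circ$.

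By the projection formula, $(\mathrm{Eis}_\mu\mathcal A)(o)=\mathrm{Ind}_Q^HC$ with $C=\mathsf q^*\mathcal A\otimes_R\mathbb C_o$. The conormal space of $Y^+\subset Y$ at $o$ is $(\mathfrak h/\mathfrak q)^*\oplus(V^{\mu<0})^*$. So $C$ has a finite $T$-equivariant filtration with associated graded
$$\mathcal A(o)\otimes\Lambda((V^{\mu\ne0})^*[1])\otimes\Lambda((\mathfrak h/\mathfrak q)^*[1]).$$
Its weights have the form $\gamma-\Sigma$, where $\gamma\in\theta-\mu+\Pi$ and $\Sigma$ is a sum of distinct positive roots of negative degree. All degrees are $\ge b_\mu$, and the part of degree $b_\mu$ maps isomorphically onto $\mathcal A(o)\otimes\delta_\mu$.

Let $X$ be an irreducible $Q^\circ$-constituent of the cohomology of $C$, with highest weight $\eta=\gamma-\Sigma$. By Bott's theorem, $\mathrm{Ind}_{Q^\circ}^{H^\circ}X$ is zero or a shift of an irreducible representation with highest weight
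$$\eta'=w(\eta+\rho)-\rho=w\gamma-\Sigma',\qquad w\in W^\circ.$$
Here $\Sigma'$ is again a sum of distinct positive roots. Being dominant, $\eta'$ lies in $\mathrm{conv}(W^\circ\gamma)$. The other components of $H/Q$ contribute $W$-conjugates of these representations. This proves (2).

Next we show that $\mathrm{Ind}_{Q^\circ}^{H^\circ}X\to X$ is an isomorphism in degree $b_\mu$. If $\eta$ is dominant, this map is the projection onto the part of lowest degree, and that degree is $\ge b_\mu$. If $\eta$ is not dominant, neither side contains the degree $b_\mu$:

**a)** Suppose that $X$ has degree $b_\mu$. Then $\Sigma=0$ and $\eta=z-\mu$, where $z$ minimizes $\mu$ on $\theta+\Pi$. For a root $\alpha$ of negative degree, $\langle\mu,s_\alpha z\rangle\ge\langle\mu,z\rangle$ gives $\langle z,\alpha\rangle\ge0$, hence $\langle\eta,\alpha\rangle>0$. As $\eta$ is dominant for $H^\mu$, it would be dominant.

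**b)** In Bott's formula $w\ne1$. Since $\eta+\rho$ is strictly dominant for $H^\mu$, this forces $w\mu\ne\mu$. The lowest degree is therefore
$$\langle\mu,\eta'\rangle\ge\langle\mu,w\gamma\rangle\ge\min\langle\mu,\theta+\Pi\rangle-\langle\mu,w\mu\rangle>b_\mu.$$

Any other component of $H/Q$ is represented by some $n\in N_H(T)$ outside $H^\circ Q$. Then $\mu\notin nW^\circ\mu$, so this component contributes only degrees $>b_\mu$. Altogether $c$ induces an isomorphism of the fibers at $o$, hence its cone vanishes. ∎

**4.4 Proposition.** *Let $r\ge0$, and let $\mu$ run through representatives of the $W$-orbits of exponents of length $r$. Then*
$$J=(J_\mu):\mathcal D_{\le r}\longrightarrow\prod_\mu\mathcal W_\mu$$
*has kernel $\mathcal D_{<r}$. It has the fully faithful right adjoint $\bigoplus\mathrm{Eis}_\mu$ and the fully faithful left adjoint $\bigoplus\mathrm{Eis}_{-\mu}$.*

*Proof.* By (1) the functor $J$ is well defined and has the stated kernel. By (2), $\mathrm{Eis}_\mu$ maps $\mathcal W_\mu$ into $\mathcal D_{\le r}$, and $J_{\mu'}\mathrm{Eis}_\mu=0$ on $\mathcal W_\mu$ if $|\mu'|=r$ and $\mu'\notin W\mu$. Now 4.1 gives the right adjoint, and 4.3 says that the counit is an isomorphism.

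By 2.(2), duality acts on weights as the central symmetry of $\Pi$. So it exchanges the categories defined by $(\theta,\mu)$ with those defined by $(-\theta,-\mu)$. The same formula, together with
$$\det V^*[\dim V]=\delta_\mu\otimes\delta_{-\mu}\otimes\det(V^\mu)^*[\dim V^\mu],$$
gives $\mathbb DJ_\mu\cong J_{-\mu}\mathbb D$. Hence $\bigoplus\mathbb D\,\mathrm{Eis}_{-\mu}\mathbb D$ is a fully faithful left adjoint, and we conclude by 2.(3). ∎

## 5. On the proof of 3.3

The set of characters in $\chi+\varepsilon h'+\Pi$ is independent of $\varepsilon$ when $\varepsilon>0$ is small. We fix such an $\varepsilon$ and use section 4 with $\theta=\chi+\varepsilon h'$. Then $\mathcal T:=\mathcal T(G,\lambda,\chi)=\mathcal D_{\le0}$.

**5.1 Lemma.** *Let $0\ne\mathcal F\in\mathcal D$. Let $N$ lie in an orbit $O$ of maximal dimension in the projection of $\mathrm{supp}\,\mathcal F$ to $V$, and let $\mu\in\mathfrak t_{\mathbb R}$ fix $N$. Put $y=(1,N)$. Then the convex hull of the degrees of $\mathcal F(y)$ is*
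$$I+\langle\mu,\Pi\rangle$$
*for a nonempty interval $I$. If $N\in V^{\rm temp}$, then $I$ is the convex hull of the degrees of the fiber of $\mathrm{res}\,\mathcal F$ at $1$.*

*Proof.* By 1.(3) the point $y$ is in the support. Near $y$ the support lies in the smooth variety $\Omega=\{(g,N')\in Y:N'\in O,\ gN'=N'\}$. Its normal space at $y$ is $\mathfrak h/\mathfrak h_N\oplus V/[\mathfrak h,N]$, which is isomorphic to $V$ as a graded space.

Choose homogeneous $x_1,\dots,x_n\in R$ forming local coordinates at $y$, such that $x_1,\dots,x_k$ are local coordinates on $\Omega$. The remaining coordinates then have the degrees of $V^*$. Let $\mathcal E$ be the localization at $y$ of the Koszul complex of $x_1,\dots,x_k$ on $\mathcal F$. Its cohomology is graded, finite-dimensional and nonzero. Let $I$ be the convex hull of its degrees. Over $V^{\rm temp}$ we have $\mathrm{Spec}\,\mathcal K=\Omega$, so in that case $\mathcal E$ is the fiber of $\mathrm{res}\,\mathcal F$.

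We obtain $\mathcal F(y)$ from $\mathcal E$ by successively taking the cones of $x_{k+1},\dots,x_n$. The cone of a coordinate of degree $e$ adds to the convex hull the segment between $0$ and $e$. For $e\ne0$ this is because the two extreme degrees cannot cancel. For $e=0$ it is because the coordinate acts nilpotently on the cohomology in each degree, so that no degree disappears. These segments add up to $\langle\mu,\Pi\rangle$. ∎

**5.2 Corollary.** *If $0\ne\mathcal F\in\mathcal T$, then $V^{\rm temp}\ne\emptyset$ and $0\ne\mathrm{res}\,\mathcal F\in\mathcal C(S_\phi,\chi)$.*

*Proof.* Take $N$ as in 5.1 and any real cocharacter $\mu$ of $H_N$. After conjugation we may assume $\mu\in\mathfrak t_{\mathbb R}$. By 3.(1),
$$I+\langle\mu,\Pi\rangle\subset\langle\mu,\chi+\varepsilon h'\rangle+\langle\mu,\Pi\rangle\qquad\text{for all small }\varepsilon>0.$$
This forces $\langle\mu,h'\rangle=0$ and $I=\{\langle\mu,\chi\rangle\}$. The first equality and 1.4(i) give $N\in V^{\rm temp}$. The second says that $\mathrm{Lie}\,S_\phi$ acts on the fiber of $\mathrm{res}\,\mathcal F$ by $\chi$. ∎

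This proves the first assertion of 3.3. From now on we assume $V^{\rm temp}\ne\emptyset$.

**5.3 Lemma.** *Let $\mathcal F\in\mathcal D$ with $\mathrm{res}\,\mathcal F\in\mathcal C(S_\phi,\chi)$. There are $\widetilde{\mathcal F}\in\mathcal T$ and an identification $\mathrm{res}\,\widetilde{\mathcal F}=\mathrm{res}\,\mathcal F$ with the following property: for every $v:\mathcal F\to\mathcal F'$ with $\mathcal F'\in\mathcal T$ there is $\tilde v:\widetilde{\mathcal F}\to\mathcal F'$ with $\mathrm{res}\,\tilde v=\mathrm{res}\,v$.*

*Proof.* Assume $\mathcal F\notin\mathcal T$. Let $\mu$ be a longest exponent of $\mathcal F$, and put $r=|\mu|>0$ and $\mathcal A=J_\mu\mathcal F$. Choose $\mu'=\pm\mu$ with $\langle\mu',h'\rangle\le0$. We claim that
$$\mathrm{res}\,\mathrm{Eis}_{\mu'}\mathcal A=0.\tag{1}$$
Otherwise some $(g,N)\in Y^{\mu'\ge0}$ with $N\in V^{\rm temp}$ has its limit $(g_0,N_0)$ in $\mathrm{supp}\,\mathcal A$. By 1.4(iii) we get $\langle\mu,h'\rangle=0$ and $N_0\in V^{\rm temp}$. By 1.(3), applied to $(H^\mu,V^\mu)$, the point $y=(1,N_0)$ also lies in $\mathrm{supp}\,\mathcal A$. So $\mathcal F(y)$ contains the degree $b_\mu=\min\langle\mu,\chi+\Pi\rangle-r^2$. But by 5.1 all its degrees lie in $\langle\mu,\chi+\Pi\rangle$. This proves (1).

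According to the sign, define $\mathcal F_1$ by one of the adjunction triangles
$$\mathcal F_1\to\mathcal F\to\mathrm{Eis}_\mu\mathcal A,\qquad\qquad\mathrm{Eis}_{-\mu}\mathcal A\to\mathcal F\to\mathcal F_1.$$
Then $\mathrm{res}\,\mathcal F_1=\mathrm{res}\,\mathcal F$ by (1), and every $v$ induces a map $\mathcal F_1\to\mathcal F'$ with the same restriction. In the first case we compose. In the second case we use $\mathrm{Hom}(\mathrm{Eis}_{-\mu}\mathcal A,\mathcal F')=\mathrm{Hom}(\mathcal A,J_\mu\mathcal F')=0$.

By 4.4, $\mathcal F_1$ lies in $\mathcal D_{\le r}$ and has one orbit of exponents of length $r$ fewer than $\mathcal F$. There are only finitely many exponents of length $\le r$, so repeating the step brings us into $\mathcal T$. ∎

*Proof of 3.3.* By 5.2 the functor $\mathrm{res}$ maps $\mathcal T$ into $\mathcal C(S_\phi,\chi)$ and detects isomorphisms in $\mathcal T$.

**It is full.** Let $\mathcal F,\mathcal F'\in\mathcal T$ and $u:\mathrm{res}\,\mathcal F\to\mathrm{res}\,\mathcal F'$. Restriction is localization at the semi-invariant $f$ of 1.4, and $\mathcal F$ is coherent. So for large $n$ we can write $u=\mathrm{res}(v)\,\mathrm{res}(m)^{-1}$, where $m:\mathcal F\otimes\mathbb Cf^n\to\mathcal F$ is multiplication and $v:\mathcal F\otimes\mathbb Cf^n\to\mathcal F'$ is a morphism in $\mathcal D$. Apply 5.3 to $\mathcal F\otimes\mathbb Cf^n$. Then $\tilde m$ is an isomorphism, and $u=\mathrm{res}(\tilde v\tilde m^{-1})$.

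**It is faithful.** Let $v:\mathcal F\to\mathcal F'$ in $\mathcal T$ have $\mathrm{res}\,v=0$, and let $i:\mathcal F'\to\mathrm{Cone}(v)$ be the natural map. Then $\mathrm{res}\,i$ has a left inverse, which lifts to a map $p$ by fullness. Now $pi$ is an isomorphism and $piv=0$, so $v=0$.

**It is essentially surjective.** The image is triangulated, so by 3.2 it is enough to reach the sheaves $\mathcal E_\tau$. A sufficiently large finitely generated $H$-stable submodule of the direct image of $\mathcal E_\tau$ is an object of $\mathcal D$ extending it. Apply 5.3 to this object. ∎

## 6. On the proof of 3.5

Different infinitesimal parameters give orthogonal categories, so we fix $\lambda$. This time we use section 4 with $\theta=\varepsilon h$.

**The choice of $\varepsilon$.** Only finitely many Levi subgroups ${}^LM$ occur as centralizers of elements of $\mathfrak t_{\mathbb R}$. We keep the notation of 1.1 for them, although they are standard only after conjugation. For each of them $\mathfrak a_M^*$ is a rational subspace of $\mathfrak t_{\mathbb R}$. Put $\nu=\mathrm{pr}_Mh$, and write $\Pi^M$ for the polytope belonging to $M$.

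All the lattices $\mathrm{pr}_MX^*(T)=X^*(Z({}^LM)^\circ)$ lie in one lattice $\frac1nX^*(T)$. Therefore there is $\varepsilon_0>0$ such that, for all $M$ and all $\chi\in\mathrm{pr}_MX^*(T)$, the following do not depend on $\varepsilon\in(0,\varepsilon_0)$:

**a)** the signs of $\varepsilon\nu-\chi$ on the weights of $T$ in $\widehat{\mathfrak g}$,

**b)** the set of characters in $\chi+\varepsilon(h-\nu)+\Pi^M$.

Indeed in a) the values of $\chi$ lie in a fixed discrete subgroup of $\mathbb R$, and in b) only the class of $\chi$ modulo $X^*(T)$ matters. We take any $\varepsilon<\varepsilon_0$.

**The pieces.** Assume $\mathcal W_\mu\ne0$, and let ${}^LM$ be the centralizer of $\mu$. Some character $\gamma$ lies in $\varepsilon h-\mu+\Pi^\mu$. The space $\mathfrak a_M^*$ contains $\mu$ and is orthogonal to $\Pi^\mu$. Projecting onto it we find
$$\mu=\varepsilon\nu-\chi,\qquad\chi=\mathrm{pr}_M\gamma.$$
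So $\theta-\mu=\chi+\varepsilon(h-\nu)$, and b) shows that $\mathcal W_\mu=\mathcal T(M,\lambda,\chi)$.

By 3.3 we have $\lambda=\lambda_\phi$ for an essentially tempered $\phi$ of $M$, and condition 3.4 b) holds. By 1.4(ii) the $\widehat M$-class of $\phi$ is unique, and 1.(1) gives $\nu(\phi)=\nu$. Bringing $\mu$ into standard position and using a), we obtain a standard quadruple $\mathbf t$ with $\mathcal W_\mu=\mathcal T_{\mathbf t}$. By 2.3 we have $\mathrm{Eis}_{-\mu}=\Delta_{\mathbf t}$ and $\mathrm{Eis}_\mu=\nabla_{\mathbf t}$.

Conversely let $\mathbf t$ be a quadruple with infinitesimal parameter $[\lambda]$. Conjugate it so that $\lambda_{\phi_{\mathbf t}}=\lambda$ and $Z({}^LM)^\circ\subset T$. By a) and b), the element $\mu=\varepsilon\nu-\chi$ has centralizer ${}^LM$ and satisfies $\mathcal W_\mu=\mathcal T_{\mathbf t}$. This category is nonzero by 3.3. If $\gamma$ is a weight of one of its objects, then $\mu$ is the exponent of $\gamma+d_\mu$.

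Two exponents $\mu,\mu'$ give the same quadruple exactly when $(\lambda,\mu)$ and $(\lambda,\mu')$ are $\widehat G$-conjugate, that is, when $\mu'\in W\mu$. Thus **the nonzero factors in 4.4 are the categories $\mathcal T_{\mathbf t}$, each occurring once.**

**Proof of (ii).** If $|\mu_{\mathbf t}|\ge|\mu_{\mathbf t'}|$, use the left adjunction of 4.4 with $r=|\mu_{\mathbf t}|$. Otherwise use the right adjunction with $r=|\mu_{\mathbf t'}|$.

**Proof of (i).** Full faithfulness is part of 4.4, and generation follows from the adjunction triangles by induction on $r$. Proposition 4.4 also gives both vanishing statements when $\mathbf t\ne\mathbf t'$ and $|\mu_{\mathbf t}|\ge|\mu_{\mathbf t'}|$. It remains to show that a nonzero Hom forces $x=\mu_{\mathbf t'}-\mu_{\mathbf t}$ to be a nonnegative combination of simple roots.

Let $\mu,\mu'\in\mathfrak t_{\mathbb R}$ represent $\mathbf t,\mathbf t'$, and suppose $\mathrm{Hom}(\mathrm{Eis}_{\mu'}\mathcal A',\mathrm{Eis}_\mu\mathcal A)\ne0$. Let $\omega\in\mathfrak a_M^*$ be regular for $P$. Then $\mathrm{Eis}_\omega=\mathrm{Eis}_\mu$, and $\mathcal A\otimes\delta_\omega$ has the single $\omega$-degree $\min\langle\omega,\theta+\Pi\rangle-\langle\omega,\mu\rangle$. By 4.1 some weight of $\mathrm{Eis}_{\mu'}\mathcal A'$ has at most this degree. So 4.(2) gives
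$$\langle\omega,\mu\rangle\le\langle\omega,w\mu'\rangle\qquad\text{for some }w\in W.$$
For the functors $\Delta$ the same inequality follows after applying $\mathbb D$.

The pairing of two commuting real cocharacters does not decrease when both are made dominant. Hence, in standard position, $\langle\omega,x\rangle\ge0$ for all such $\omega$. We can therefore write $x=x_+-x_-$, where $x_\pm$ are nonnegative combinations of disjoint sets of simple roots and $x_-$ involves only roots of $\widehat M$. As $\mu_{\mathbf t'}$ is dominant,
$$0\le\langle\mu_{\mathbf t'},x_-\rangle=\langle x,x_-\rangle\le-|x_-|^2.$$
So $x_-=0$.

**Proof of (iii).** Proposition 4.4 is a recollement in the sense of **[BBD], 1.4.3**, with $j^*=J$, $j_!=\bigoplus\Delta_{\mathbf t}$ and $j_*=\bigoplus\nabla_{\mathbf t}$. We use **[BBD], 1.4.10 and 1.4.22–1.4.26**, which say the following. Given t-structures on the kernel and on the target of $j^*$ glue to one for which the inclusion and $j^*$ are t-exact. The irreducible objects of its heart are those of the kernel, together with the images of $\mathcal H^0j_!\sigma\to\mathcal H^0j_*\sigma$ for irreducible $\sigma$. The functor $j^*$ takes such an image back to $\sigma$.

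By induction we get compatible bounded t-structures on all $\mathcal D_{\le r}$, hence one on $\mathcal D$, with the stated list of irreducible objects. The adjunction triangles show that $\mathcal D^{\le0}$ is generated under extensions by the $\Delta_{\mathbf t}\mathcal T_{\mathbf t}^{\le0}$, and $\mathcal D^{\ge0}$ by the $\nabla_{\mathbf t}\mathcal T_{\mathbf t}^{\ge0}$. The two halves of any t-structure as in (iii) contain these two categories, so it equals ours. In particular ours does not depend on $\varepsilon$.

By adjunction, $\mathcal H^0\Delta_{\mathbf t}\sigma_\tau$ has no nonzero quotient killed by $J$. Since $\sigma_\tau$ is irreducible, every proper subobject is killed by $J$, and hence lies in the kernel of the map onto $j(\mathbf t,\tau)$. So this is the unique irreducible quotient. The statement on subobjects is dual.

That kernel lies in $\mathcal D_{<r}$. So by induction on $r$, the object $\mathcal H^0\Delta_{\mathbf t}\sigma_\tau$ has finite length. For any $\mathcal F$ in the heart of $\mathcal D_{\le r}$, an inclusion $\sigma_\tau\subset J\mathcal F$ gives a map $\mathcal H^0\Delta_{\mathbf t}\sigma_\tau\to\mathcal F$, and passing to the cokernel lowers the length of $J\mathcal F$. Therefore $\mathcal F$ has finite length.

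**Proof of (iv).** Put $r=\varepsilon|h|$. For small $\varepsilon$ a character has an exponent of length $\le r$ if and only if it lies in $\Pi$. Likewise $|\varepsilon\nu-\chi|\le r$ if and only if $\chi=0$, because $|\nu|\le|h|$ and $\chi$ lies in a fixed lattice. This gives the first assertion.

Now let $\chi=0$, $N=N_{\phi_{\mathbf t}}$ and $Q=H^{\nu\le0}$, so that $\Delta_{\mathbf t}=\mathrm{Eis}_{-\nu}$. Consider the proper map $\pi:H\times^QV^{\nu\le0}\to V$. By 1.(2) its source has a dense open orbit which maps isomorphically onto $HN$. So the image of $\pi$ is $\overline{HN}$, and this contains the projection of the support.

The complement of the open orbit is $H$-stable and of smaller dimension, so its image misses $HN$. Therefore $\pi$, and with it $\mathsf p$, is a closed immersion over a neighborhood of $HN$. By 5.2 applied to $M$, the point $(1,N)$ is in the support of $\mathcal A$. It is then in the support of $\mathsf q^*\mathcal A$ and of $\Delta_{\mathbf t}\mathcal A$. Since this support is closed and $H$-stable, it contains $\{1\}\times\overline{HN}$. This completes the proof of 3.5. ∎

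Because $J$ takes $j(\mathbf t,\tau)$ to $\sigma_\tau$, the proof also yields the converse map.

**6.1 Corollary.** *Let $\mathcal F$ be an irreducible object of the heart, and take $\theta=\varepsilon h$ with $\varepsilon$ small. The longest exponents of $\mathcal F$ form a single orbit $W\mu$, which determines a quadruple $\mathbf t$ as above. Then $\mathrm{res}\,J_\mu\mathcal F\cong\mathcal E_\tau$ for a unique $\tau$, and $\mathcal F\cong j(\mathbf t,\tau)$.* ∎

## 7. A remark on enhanced L-parameters

The data $(\mathbf t,\tau)$ can be put together by highest weight theory for disconnected groups, as in **[AHR], [BO]**.

**7.1 Proposition.** *The irreducible objects of 3.5(iii) are in bijection with the $\widehat G$-classes of pairs $(\phi,\tilde\tau)$, where $\phi$ is an L-homomorphism and $\tilde\tau$ is an irreducible algebraic representation of $S_\phi$. The standard triples account for those $\tilde\tau$ which factor through $\pi_0(S_\phi)$.*

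*Proof.* Let $\chi$ be a real cocharacter of $S_\phi$. For small $\varepsilon$ the centralizer ${}^LM$ of $\varepsilon\nu(\phi)-\chi$ is the common centralizer of $\nu(\phi)$ and $\chi$. As $\nu(\phi)$ is central in $S_\phi$, we have $S_\phi\cap\widehat M=S_\phi^\chi$. So by 1.1 the pairs $(\mathbf t,\tau)$ are the same as the classes of triples $(\phi,\chi,\tau)$ with $\tau\in\mathrm{Irr}(S_\phi^\chi,\chi)$.

Let $\tilde\tau$ be induced from $\tau$ on $S_\phi^{\chi\le0}$. By the Borel-Weil theorem its restriction to $S_\phi^\circ$ is a sum of irreducible representations with extremal weights conjugate to $\chi$, and its $\chi$-weight space is $\tau$. Every nonzero direct summand of $\tilde\tau$ contains the weight $\chi$, so $\tilde\tau$ is irreducible. It determines $(\chi,\tau)$ up to conjugacy.

Conversely let $\tilde\tau$ be irreducible and $\chi$ a longest weight. The $\chi$-weight space is the part of top $\chi$-degree, hence a quotient under $S_\phi^{\chi\le0}$. By Frobenius reciprocity $\tilde\tau$ arises as above. Finally $\chi=0$ means that $S_\phi^\circ$ acts trivially. ∎

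## 8. Examples

**Example 1:** Let $G=GL_n$ and $E=\mathbb C^n$. A tempered parameter $\bigoplus\phi_i^{\oplus m_i}$, with distinct irreducible $\phi_i$, has centralizer $S=\prod GL_{m_i}$. For a scalar slope $c$ the set $\mathrm{Irr}(S,c)$ has one element if all $c\cdot\dim\phi_i$ are integers, and is empty otherwise. For $c$ of denominator $d$ this is the condition of being relevant for an inner form $GL_{n/d}(D)$, with $D$ of index $d$.

So the pieces in 3.5(i), and also the irreducible objects, are indexed by the lists
$$({}^t\phi^{(k)},\ \beta_k,\ c_k)_{k=1,\dots,s},\qquad\beta_k\in\mathbb R,\quad c_k\in\mathbb Q.$$
Here the ${}^t\phi^{(k)}$ are tempered, relevant for $c_k$ and of total dimension $n$, and the pairs $(-c_k,\beta_k)$ decrease strictly in the lexicographic order. The lists with all $c_k=0$ are those of **[SZ], 8.4**. The lists with all $c_k$ equal to a fixed number of denominator $d$ are those of **[SZ], 8.6**.

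**Example 2:** Let $G=SL_2$, and let $\lambda$ be the infinitesimal parameter of the Steinberg representation. Then $H=\mathbb C^\times$ acts on the line $V$ with weight $1$, we have $\Pi=[-1,0]$, and $h>0$. Let $\mathcal O_V\langle k\rangle$ be the structure sheaf of $\{1\}\times V$ with generator of weight $k$. It has weights in $\Pi$ for $k=0,-1$, and it is tempered only for $k=0$.

For the nontempered standard triple, $\Delta\sigma=\mathbb C_o$ is a skyscraper sheaf, and there are triangles
$$\mathcal O_V\to\Delta\sigma\to\mathcal O_V\langle-1\rangle[1],\qquad\qquad\mathcal O_V\langle-1\rangle[1]\to\nabla\sigma\to\mathcal O_V.$$
They show that the Langlands quotient is $\mathcal O_V\langle-1\rangle[1]$, and both are short exact sequences in the heart. They have the shape of the two principal series composed of the Steinberg and the trivial representation (compare **[He]**). In particular the t-structure of 3.5 differs from the usual one.

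**Example 3:** Let $G=SL_2$, and let $\lambda$ be unramified with $\lambda(w_1)=\mathrm{diag}(1,-1)\in PGL_2(\mathbb C)$. Then $V=0$ and $S=O_2(\mathbb C)$. There are two irreducible tempered objects, as there are two members of the L-packet. The group $\pi_0(S)$ acts on $\mathfrak m/\mathfrak m^2$ by the sign. So by 3.(2) there is a one-dimensional $\mathrm{Ext}^1$ between the two objects in each direction, and neither has self-extensions. The two-dimensional representations of $S$ belong to the quadruples with $M$ a torus and $\chi\ne0$.

## References

**[ABPS]** A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, *On the local Langlands correspondence for non-tempered representations*, Münster J. Math. 7 (2014).

**[AHR]** P. Achar, W. Hardesty, S. Riche, *Representation theory of disconnected reductive groups*, Doc. Math. 25 (2020).

**[BBD]** A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

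**[BCHN]** D. Ben-Zvi, H. Chen, D. Helm, D. Nadler, *Between coherent and constructible local Langlands correspondences*, preprint, 2023.

**[Be]** R. Bezrukavnikov, *Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone*, Represent. Theory 7 (2003).

**[BK]** A. Bertoloni Meli, T. Koshikawa, *Cuspidal sheaves on the stack of L-parameters*, arXiv:2611.00220.

**[BO]** A. Bertoloni Meli, M. Oi, *The B(G)-parametrization of the local Langlands correspondence*, preprint, 2022.

**[BPT]** C. Bu, T. Pădurariu, Y. Toda, *Semiorthogonal decompositions for stacks*, arXiv:2605.25976.

**[CFMMX]** C. Cunningham, A. Fiori, A. Moussaoui, J. Mracek, B. Xu, *Arthur packets for p-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples*, Mem. Amer. Math. Soc. 276 (2022).

**[FS]** L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.

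**[Gy]** A. Gyoja, *Invariants, nilpotent orbits, and prehomogeneous vector spaces*, J. Algebra 142 (1991).

**[Ha]** D. Hansen, *Beijing notes on the categorical local Langlands conjecture*, arXiv:2310.04533.

**[He]** E. Hellmann, *On the derived category of the Iwahori-Hecke algebra*, Compos. Math. 159 (2023).

**[HS]** D. Halpern-Leistner, S. Sam, *Combinatorial constructions of derived equivalences*, J. Amer. Math. Soc. 33 (2020).

**[OS]** E. Opdam, M. Solleveld, *Extensions of tempered representations*, Geom. Funct. Anal. 23 (2013).

**[PT1]** T. Pădurariu, Y. Toda, *Quasi-BPS categories for symmetric quivers with potential*, arXiv:2309.08425.

**[PT2]** T. Pădurariu, Y. Toda, *The Dolbeault geometric Langlands conjecture via limit categories*, preprint, 2025.

**[SV]** Š. Špenko, M. Van den Bergh, *Semi-orthogonal decompositions of GIT quotient stacks*, Selecta Math. 27 (2021).

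**[SZ]** A. J. Silberger, E.-W. Zink, *Langlands classification for L-parameters*, J. Algebra 511 (2018); numbering as in arXiv:1407.6494. For graded Lie algebras the parabolic subgroup in 1.(2), and the map $\pi$ of section 6, go back to G. Lusztig, *Study of perverse sheaves arising from graded Lie algebras*, Adv. Math. 112 (1995).

**[To]** Y. Toda, *Semiorthogonal decompositions of limit categories for symmetric stacks*, arXiv:2611.33771.

**[Zh]** X. Zhu, *Coherent sheaves on the stack of Langlands parameters*, arXiv:2008.02998.
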